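\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\D}{\mathbb{D}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Span}{\mathbf{Span}}
\newcommand{\Rel}{\mathbb{R}\mathrm{el}_{\E,\M}(\bC)}
\newcommand{\DblCat}{\mathcal{D}bl\mathcal{C}at}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
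\newcommand{\sto}{\nrightarrow}
\newcommand{\then}{\mathbin{;}}

\title[Double categories of relations]{A short proof of the characterisation of double categories of relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hoshino and Nasu characterised the double categories of relations relative to a stable orthogonal factorisation system. We give a simpler proof of their theorem in its full generality. It rests on a uniqueness principle: an equipment with Beck-Chevalley pullbacks and strong tabulators is determined by its vertical category and by the spans that occur as tabulators. These spans are then identified using reflective subcategories of slice categories. No duality theory for cells, and no theory of covers or final arrows, is needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two relations between sets are composed by forming a pullback and then an image. The same recipe works in any finitely complete category $\bC$ with a stable orthogonal factorisation system $(\E,\M)$, as studied by Klein \cite{Kle70}, Kelly \cite{Kel91} and, without properness assumptions, Pavlovi\'c \cite{Pav95}. The arrows of $\bC$ and these relations form a double category $\Rel$. Spans and ordinary relations in a regular category are special cases. Building on work of Niefield \cite{Nie12}, Aleiferi \cite{Ale18} and Lambert \cite{Lam22} studied how to recognise these two cases. Hoshino and Nasu \cite{HN25} solved the general problem.

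\begin{theorem*}[Hoshino--Nasu; Theorem \ref{thm:main} below]
For a double category $\D$, these five conditions are equivalent.
\begin{enumerate}
\item $\D\simeq\Rel$ for a stable orthogonal factorisation system $(\E,\M)$ on a finitely complete category $\bC$.
\item $\D$ is a cartesian equipment with Beck-Chevalley pullbacks, and some stable system $\M$ gives it an $\M$-comprehension scheme.
\item As in \textup{(ii)}, with a left-sided $\M$-comprehension scheme.
\item $\D$ is a cartesian equipment with Beck-Chevalley pullbacks and strong tabulators, and its class $\Fib(\D)$ of fibrations is closed under composition.
\item As in \textup{(iv)}, with left-sided strong tabulators.
\end{enumerate}
\end{theorem*}

A convention implicit in (i) is spelled out in Remark \ref{rem:invariant}. The purpose of this paper is to simplify the proof, whose substantial part is (v)$\Rightarrow$(i). The argument in \cite{HN25} develops a self-duality for objects and vertical arrows, and shows that it transposes cells compatibly with vertical composition, opcartesian cells and tabulators. It then introduces final arrows and identifies them with covers, in order to compare the horizontal composition of $\D$ with that of relations.

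Two observations let us omit these developments. The first is that horizontal composition is forced. Given strong tabulators and Beck-Chevalley pullbacks, a cell out of $p\odot q$ is the same thing as a map of spans out of the pullback of the tabulators of $p$ and $q$. So two such equipments are equivalent as soon as they have the same vertical category and the same tabulating spans (Theorem \ref{thm:unique}). In particular, we never need to know how the left class $\E$ behaves in $\D$.

The second concerns the functor $\Phi$ that turns a horizontal arrow $A\sto B$ into one $A\times B\sto 1$. A single zigzag isomorphism gives $\Phi$ a left inverse, and the left-sided tabulators give it a right inverse. The existence of strong tabulators says only that a certain ordinary functor has a fully faithful right adjoint. That property passes along any equivalence of categories, so no coherence is required of $\Phi$ (Proposition \ref{prop:twosided}).

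Beyond elementary category theory, we use only the definitions and the standard facts stated in Section \ref{sec:background}. No lemma of \cite{HN25} is assumed.

\subsection*{The outline of the paper}
Section \ref{sec:background} fixes the terminology. Section \ref{sec:BC} proves the uniqueness principle, Section \ref{sec:comprehension} finds the tabulating spans, and Section \ref{sec:char} constructs the factorisation system and concludes. Section \ref{sec:contrast} compares the proof with earlier work and records what it borrows.

\subsection*{Notation}
Vertical composites $f\then g$ and horizontal composites $p\odot q$ are written in diagrammatic order. Functors act on the left. We choose limits, lifts and tabulators freely.

\section{Background}\label{sec:background}

\subsection{Double categories}
A \emph{double category} $\D$ is a pseudo-category in categories, with structure functors $\src,\tgt\colon\D_1\to\D_0$, $\Id$ and $\odot$. We write $\bC=\D_0$ for its \emph{vertical category}. Objects of $\D_1$ are \emph{horizontal arrows} $p\colon A\sto B$, and arrows of $\D_1$ are \emph{cells}. A cell $\varphi$ lies \emph{over} $(\src\,\varphi,\tgt\,\varphi)$, and is \emph{horizontal} if both are identities. The horizontal arrows $A\sto B$ and horizontal cells form a category $\cH(A,B)$. Double categories, pseudo double functors and vertical transformations form a 2-category $\DblCat$.

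We call $\D$ an \emph{equipment} if $\langle\src,\tgt\rangle\colon\D_1\to\bC\times\bC$ is a Grothendieck fibration. The terms \emph{cartesian cell} and \emph{opcartesian cell} refer to this functor.

\begin{fact}[{\cite[Theorem 4.1 and its proof; \S6]{Shu08}}]\label{fact:equip}
In an equipment, each vertical arrow $f\colon X\to A$ has a companion $f_!\colon X\sto A$ and a conjoint $f^*\colon A\sto X$. They come with factorisations of $\Id_f$,
\[
\Id_X\xrightarrow{\ \eta_f\ }f_!\xrightarrow{\ \varepsilon_f\ }\Id_A,
\qquad
\Id_X\xrightarrow{\ \eta^f\ }f^*\xrightarrow{\ \varepsilon^f\ }\Id_A,
\]
whose four cells lie over $(1,f)$, $(f,1)$, $(f,1)$ and $(1,f)$, respectively. Suppressing unit constraints, all cells of the forms
\[
\eta^f\odot 1_p\odot\eta_g\colon p\to f^*\odot p\odot g_!,
\qquad
\varepsilon_f\odot 1_q\odot\varepsilon^g\colon f_!\odot q\odot g^*\to q
\]
are opcartesian and cartesian, respectively. Pseudo double functors between equipments preserve opcartesian cells.
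\end{fact}

A double category is \emph{cartesian} if its diagonal and its functor to the terminal double category have right adjoints in $\DblCat$ \cite[Definition 4.2.1]{Ale18}. Explicitly, $\bC$ and $\D_1$ have finite products, which $\src$ and $\tgt$ preserve strictly, and which $\Id$ and $\odot$ preserve in the usual sense. Thus $\Id_1$ is terminal, and there are natural horizontal isomorphisms
\begin{equation}\label{eq:interchange}
\Id_{A\times B}\cong\Id_A\times\Id_B,
\qquad
(p_1\times p_2)\odot(q_1\times q_2)\cong(p_1\odot q_1)\times(p_2\odot q_2).
\end{equation}
In an equipment, a product in $\D_1$ can be moved to lie over any prescribed product cones in $\bC$, since isomorphisms lift. We may therefore use $A$ as both $A\times1$ and $1\times A$, and use a ternary product as either of its bracketings.

\begin{definition}
An \emph{element} of $p\colon A\sto B$ is a cell $\alpha\colon\Id_X\to p$. It lies over a span $(f,g)$ from $A$ to $B$ with apex $X$. For $h\colon Y\to X$, put $h\alpha=\Id_h\then\alpha$.

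An element $\tau$ of $p$ is \emph{tabulating}, or a \emph{tabulator} \cite{GP99}, if every element of $p$ is $h\tau$ for a unique $h$. It is \emph{strong} if it is also opcartesian. A \emph{tabulating span} is a span over which some tabulating element lies.
\end{definition}

An element $\alpha$ of $p$ over $(f,g)$ is opcartesian precisely when, for all $q$, $u$ and $v$, the assignment $\varphi\mapsto\alpha\then\varphi$ is a bijection
\begin{equation}\label{eq:opcart}
\{\text{cells }p\to q\text{ over }(u,v)\}\ \cong\ \{\text{elements of }q\text{ over }(f\then u,\,g\then v)\}.
\end{equation}
Two opcartesian elements over the same span differ by a unique horizontal isomorphism.

Elements $\alpha$ of $p$ over $(f,g)$ and $\beta$ of $q$ over $(g,k)$ are called \emph{composable}. They give an element of $p\odot q$ over $(f,k)$,
\[
\alpha*\beta=\bigl(\Id_X\cong\Id_X\odot\Id_X\xrightarrow{\ \alpha\odot\beta\ }p\odot q\bigr).
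\]
Naturality of the unit constraint and functoriality of $\odot$ give
\begin{equation}\label{eq:rules}
h(\alpha*\beta)=h\alpha*h\beta,
\qquad
(\alpha*\beta)\then(\varphi\odot\psi)=(\alpha\then\varphi)*(\beta\then\psi).
\end{equation}
By naturality and coherence, the associativity constraint sends $(\alpha_1*\alpha_2)*\alpha_3$ to $\alpha_1*(\alpha_2*\alpha_3)$, and the unit constraints send $\Id_f*\alpha$ and $\alpha*\Id_g$ to $\alpha$.

\begin{remark}\label{rem:invariant}
In condition (i), equivalence is taken in $\DblCat$, and it is understood that $\langle\src,\tgt\rangle$ lifts isomorphisms in $\D$. This is the invariance condition of \cite{GP99}. Every equipment satisfies it, so it adds nothing to (ii)--(v). It is left implicit in \cite{HN25}, but any proof of (i)$\Rightarrow$(ii) needs it. Indeed, let $\D_0=\D_1$ consist of two uniquely isomorphic objects, with identities as structure functors. Then $\D$ is equivalent to the terminal double category, but is not an equipment.
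\end{remark}

\subsection{Orthogonal factorisation systems}
A \emph{stable system} is a class of arrows that contains the isomorphisms and is closed under composition and pullback. An arrow $e$ is \emph{left orthogonal} to $m$ if, whenever $a\then m=e\then b$, there is a unique $s$ with $e\then s=a$ and $s\then m=b$. An \emph{orthogonal factorisation system} $(\E,\M)$ consists of two classes, each containing the isomorphisms and closed under composition, such that $\E$ is left orthogonal to $\M$ and every arrow is $e\then m$ with $e\in\E$ and $m\in\M$. We call $m$ the \emph{image} of that arrow. The class $\M$ is always a stable system, and $(\E,\M)$ is \emph{stable} if $\E$ is one too.

Write $\Span(A,B)$ for the category of spans from $A$ to $B$ in $\bC$. Write $i_A$ for the identity span and $x\odot y$ for the composite of spans by pullback. When $\bC$ has finite products, we identify $\Span(A,B)$ with $\bC/(A\times B)$ by $(f,g)\mapsto\langle f,g\rangle$. In particular, $\Span(A,1)=\bC/A$.

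\begin{definition}[{\cite[\S3.2]{HN25}}]
Let $(\E,\M)$ be a stable orthogonal factorisation system on a finitely complete category $\bC$. The double category $\Rel$ has vertical category $\bC$. A horizontal arrow $R\colon A\sto B$ is a span $m_R\colon|R|\to A\times B$ in $\M$. A cell $R\to S$ over $(u,v)$ is an arrow $\varphi\colon|R|\to|S|$ with $\varphi\then m_S=m_R\then(u\times v)$. The functors $\Id$ and $\odot$ are those of spans followed by taking images, which is functorial by orthogonality.
\end{definition}

We shall not need the explicit form of its associativity and unit constraints.

\section{Recognising double categories of relations}

\subsection{Beck-Chevalley pullbacks}\label{sec:BC}

\begin{definition}[{\cite[\S3.1]{HN25}}]
A double category has \emph{Beck-Chevalley pullbacks} if $\bC$ has pullbacks and, for every pullback square $s\then g=t\then h$, the cell $\Id_{s\then g}$ factors as an opcartesian cell over $(s,t)$ followed by a cartesian cell over $(g,h)$.
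\end{definition}

\begin{lemma}\label{lem:glue}
In an equipment with Beck-Chevalley pullbacks, let $\alpha$ and $\beta$ be opcartesian elements of $p\colon A\sto B$ and $q\colon B\sto C$, over $(f,g)$ and $(h,k)$. If $s\then g=t\then h$ is a pullback square, then $s\alpha*t\beta$ is an opcartesian element of $p\odot q$.
\end{lemma}

\begin{proof}
By Fact \ref{fact:equip}, we may assume $\alpha=\eta^f*\eta_g$ and $\beta=\eta^h*\eta_k$. Put $\omega=s\eta_g*t\eta^h$, an element of $g_!\odot h^*$ over $(s,t)$. Suppressing constraints, \eqref{eq:rules} gives
\[
\omega\then(\varepsilon_g\odot\varepsilon^h)=\Id_{s\then g},
\qquad
\omega\then(\eta^f\odot1\odot\eta_k)=s\alpha*t\beta.
\]
The cell $\varepsilon_g\odot\varepsilon^h$ is cartesian, and cartesian lifts are unique up to horizontal isomorphism. So the first equation and the Beck-Chevalley condition make $\omega$ opcartesian. The second equation then expresses $s\alpha*t\beta$ as a composite of opcartesian cells.
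\end{proof}

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $\D$ and $\D'$ be equipments with the same vertical category $\bC$, both with Beck-Chevalley pullbacks and strong tabulators. If they have the same tabulating spans, then there is an equivalence $\D\simeq\D'$ in $\DblCat$ that is the identity on $\bC$.
\end{theorem}

\begin{proof}
For each horizontal arrow $p$ of $\D$, choose a tabulator $\tau_p$. Choose also a horizontal arrow $Fp$ of $\D'$ with a tabulator $\tau'_p$ over the same span. The rule $h\tau_p\mapsto h\tau'_p$ is a bijection $\alpha\mapsto\alpha'$ from the elements of $p$ to those of $Fp$. It preserves underlying spans and satisfies $(h\alpha)'=h\alpha'$. We define the action of $F$ on cells, and its constraints $\gamma$, by
\begin{equation}\label{eq:F}
\alpha'\then F\varphi=(\alpha\then\varphi)',
\qquad
\Id_f\then\gamma_A=(\Id_f)',
\qquad
(\alpha'*\beta')\then\gamma_{p,q}=(\alpha*\beta)'.
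\end{equation}

\emph{Cells.} Let $\varphi\colon p\to q$ lie over $(u,v)$. As $\tau'_p$ is opcartesian, exactly one cell $F\varphi$ over $(u,v)$ satisfies the first equation for $\alpha=\tau_p$. The equation follows for every $\alpha=h\tau_p$, and uniqueness makes $F$ a functor. It is fully faithful by \eqref{eq:opcart} for $\tau_p$ and $\tau'_p$. Every horizontal arrow of $\D'$ shares a tabulating span with some $Fq$, and so is horizontally isomorphic to $Fq$. It now follows from \eqref{eq:opcart} that $\alpha'$ is opcartesian whenever $\alpha$ is.

\emph{Constraints.} Put $\gamma_A=(1_{\Id_A})'\colon\Id_A\to F\Id_A$. This cell satisfies the second equation. It is horizontal and opcartesian, hence invertible. For $p\colon A\sto B$ and $q\colon B\sto C$, let $s,t$ be the projections from the pullback of their tabulating spans over $B$. By Lemma \ref{lem:glue} in $\D'$ and in $\D$, both $s\tau'_p*t\tau'_q$ and $(s\tau_p*t\tau_q)'$ are opcartesian. Let $\gamma_{p,q}\colon Fp\odot Fq\to F(p\odot q)$ be the horizontal isomorphism sending the former to the latter. Every composable pair $(\alpha,\beta)$ has the form $(h(s\tau_p),h(t\tau_q))$, so the third equation holds by \eqref{eq:rules}.

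\emph{Axioms.} Naturality of $\gamma_A$ reads $\gamma_X\then F\Id_f=(\Id_f)'=\Id_f\then\gamma_A$, which holds by \eqref{eq:F}. Each remaining axiom equates two cells with the same boundary, so it can be tested on one opcartesian element. By Lemma \ref{lem:glue} and \eqref{eq:rules}, there is an opcartesian element of the form shown in the middle column below. By \eqref{eq:rules} and \eqref{eq:F}, both cells send it to the element on the right.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
\text{axiom}&\text{test element}&\text{common value}\\ \hline
\text{naturality in }(\varphi,\psi)&\alpha'*\beta'&((\alpha\then\varphi)*(\beta\then\psi))'\\
\text{associativity}&(\alpha_1'*\alpha_2')*\alpha_3'&(\alpha_1*(\alpha_2*\alpha_3))'\\
\text{left and right unit}&\Id_f*\alpha',\quad\alpha'*\Id_g&\alpha'
\end{array}
\]
Thus $F$ is a pseudo double functor.

\emph{The inverse.} Construct $G\colon\D'\to\D$ in the same way. Then $GF$ satisfies \eqref{eq:F} for the composite bijections $\alpha\mapsto\alpha''$. The element $\tau''_p$ is tabulating, hence opcartesian. So there is a horizontal isomorphism $\theta_p\colon p\to GFp$ with $\alpha\then\theta_p=\alpha''$ for all $\alpha$. Substituting this into \eqref{eq:F} for $GF$, and cancelling opcartesian elements, gives the naturality, unit and composition axioms of a vertical transformation. Hence $1\cong GF$, and symmetrically $1\cong FG$.
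\end{proof}

\subsection{Comprehension schemes and tabulating spans}\label{sec:comprehension}

Let $\D$ be an equipment such that $\bC$ has finite products. Over each span $x$, choose an opcartesian element $\kappa_x$, and call its codomain $Lx$. For a map of spans $a\colon x\to y$, let $La$ be the horizontal cell with $\kappa_x\then La=a\kappa_y$. This defines functors
\[
L=L_{A,B}\colon\Span(A,B)\to\cH(A,B).
\]

\begin{definition}[{\cite{Lam22,HN25}}]
Let $\M$ be a stable system. We say that $\D$ has an \emph{$\M$-comprehension scheme} if, for all $A$ and $B$, every $p\colon A\sto B$ has a strong tabulator whose span is in $\M$, and $\kappa_x$ is tabulating for every $x\in\Span(A,B)$ in $\M$. The qualifier \emph{left-sided}, for tabulators or comprehension schemes, restricts the condition to $B=1$. The class $\Fib(\D)$ of \emph{fibrations} consists of the vertical arrows $f$ such that $(f,!)$ is a tabulating span.
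\end{definition}

\begin{lemma}\label{lem:adjoint}
Every horizontal arrow $A\sto B$ has a strong tabulator if and only if $L_{A,B}$ has a fully faithful right adjoint $T$. In that case, for $x\in\Span(A,B)$,
\[
x\text{ is tabulating}\iff x\text{ is in the essential image of }T\iff\kappa_x\text{ is tabulating}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:opcart}, elements of $p$ over $x$ correspond naturally to horizontal cells $Lx\to p$. A tabulator thus corresponds to a universal arrow $LTp\to p$, and it is strong exactly when this counit is invertible. This proves all but the last equivalence. For that, write $\kappa_x=h\tau$ with $\tau$ a tabulator of $Lx$. Then $h$ is the unit $x\to TLx$, which is invertible exactly when $x$ is in the essential image of $T$.
\end{proof}

\begin{corollary}\label{cor:scheme}
$\D$ has an $\M$-comprehension scheme if and only if it has strong tabulators and its tabulating spans are exactly the spans in $\M$. It has a left-sided one if and only if it has left-sided strong tabulators and $\Fib(\D)=\M$.\qed
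\end{corollary}

\begin{proposition}\label{prop:rel}
$\Rel$ is a cartesian equipment with Beck-Chevalley pullbacks and strong tabulators. Its tabulating spans are exactly the spans in $\M$.
\end{proposition}

\begin{proof}
Pulling back $m_S$ along $u\times v$ gives a cartesian cell over $(u,v)$, so we have an equipment. Both $\E$ and $\M$ are stable systems, hence closed under finite products. Therefore relations are closed under finite products of spans, and taking images preserves these products. Identities and composition of spans also preserve them, so $\Rel$ is cartesian.

Let $e_X\colon X\to|\Id_X|$ be the $\E$-part of the diagonal. By orthogonality, composition with $e_X$ identifies the elements of $R$ over $(f,g)$ with the arrows $a\colon X\to|R|$ such that $a\then m_R=\langle f,g\rangle$. If $\alpha$ corresponds to $a$, then $h\alpha$ corresponds to $h\then a$, and $\alpha\then\varphi$ to $a\then\varphi$. If $a\in\E$, orthogonality gives \eqref{eq:opcart}, so $\alpha$ is opcartesian. In particular, $1_{|R|}$ is a strong tabulator of $R$ over $m_R$. This also identifies the tabulating spans.

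Finally, let $s\then g=t\then h\colon Z\to B$ be a pullback square, and let $R\to\Id_B$ be the cartesian cell over $(g,h)$. Pulling back the factorisation $B\to|\Id_B|\to B\times B$ along $g\times h$ gives a factorisation $\langle s,t\rangle=a\then m_R$. The arrow $a$ is a pullback of $e_B$, so it lies in $\E$ and is an opcartesian element of $R$. Its composite with $R\to\Id_B$ is $s\then g\then e_B$, which corresponds to $\Id_{s\then g}$.
\end{proof}

\begin{lemma}\label{lem:L}
If $\D$ has Beck-Chevalley pullbacks, there are natural isomorphisms $Li_A\cong\Id_A$ and $L(x\odot y)\cong Lx\odot Ly$. If $\D$ is cartesian, there is a natural isomorphism $L(x\times y)\cong Lx\times Ly$.
\end{lemma}

\begin{proof}
The elements $1_{\Id_A}$, $s\kappa_x*t\kappa_y$ and $\kappa_x\times\kappa_y$ lie over $i_A$, $x\odot y$ and $x\times y$. Here $s,t$ are the pullback projections, and the last cell is made an element by \eqref{eq:interchange}. All three are opcartesian: the second by Lemma \ref{lem:glue}, and the third because $\times$ is a pseudo double functor. This gives the isomorphisms. For maps of spans $a\colon x\to x_1$ and $b\colon y\to y_1$, \eqref{eq:rules} gives
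\[
(s\kappa_x*t\kappa_y)\then(La\odot Lb)=(a\odot b)(s_1\kappa_{x_1}*t_1\kappa_{y_1}).
\]
This is the equation defining $L(a\odot b)$, which proves naturality. The same argument applies to products.
\end{proof}

\begin{proposition}\label{prop:twosided}
Let $\D$ be a cartesian equipment with Beck-Chevalley pullbacks and left-sided strong tabulators. Then $\D$ has strong tabulators, and its tabulating spans are exactly the spans in $\Fib(\D)$.
\end{proposition}

\begin{proof}
Fix $A$ and $B$. Consider the spans $c=(!,\Delta_B)$ from $1$ to $B\times B$ and $d=(\Delta_B,!)$ from $B\times B$ to $1$. We have
\begin{equation}\label{eq:spans}
(x\times i_B)\odot d\cong(\langle f,g\rangle,!),
\qquad
(i_B\times c)\odot(d\times i_B)\cong i_B,
\end{equation}
the first naturally in $x=(f,g)\in\Span(A,B)$. Indeed, the pullback of $g\times1$ and $\Delta$ has projections $\langle1,g\rangle$ and $g$, and the pullback of $1\times\Delta$ and $\Delta\times1$ has both projections $\Delta$.

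Define functors $\Phi\colon\cH(A,B)\to\cH(A\times B,1)$ and $\Psi\colon\cH(A\times B,1)\to\cH(A,B)$ by
\[
\Phi p=(p\times\Id_B)\odot Ld,
\qquad
\Psi q=(\Id_A\times Lc)\odot(q\times\Id_B).
\]
Naturally in $p$,
\begin{align*}
\Psi\Phi p
&\cong(\Id_A\times Lc)\odot(p\times\Id_B\times\Id_B)\odot(Ld\times\Id_B)\\
&\cong(p\times Lc)\odot(Ld\times\Id_B)\\
&\cong p\odot(\Id_B\times Lc)\odot(Ld\times\Id_B)\ \cong\ p.
\end{align*}
The first three steps use \eqref{eq:interchange}. The last uses Lemma \ref{lem:L} and the second isomorphism of \eqref{eq:spans}.

The same lemma and the first isomorphism of \eqref{eq:spans} give $\Phi L_{A,B}\cong L_{A\times B,1}$, as functors on $\bC/(A\times B)$. By Lemma \ref{lem:adjoint}, $L_{A\times B,1}$ has a fully faithful right adjoint $T$, so $\Phi L_{A,B}T\cong1$. Having both a left and a right inverse up to isomorphism, $\Phi$ is an equivalence. Hence $T\Phi$ is a fully faithful right adjoint of $L_{A,B}$, with the same essential image as $T$. Lemma \ref{lem:adjoint} now gives both claims.
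\end{proof}

\subsection{The characterisation theorem}\label{sec:char}

\begin{proposition}\label{prop:ofs}
Let $\D$ be an equipment with Beck-Chevalley pullbacks and left-sided strong tabulators, with $\bC$ finitely complete. If $\M=\Fib(\D)$ is closed under composition, then it is the right class of a stable orthogonal factorisation system on $\bC$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:adjoint}, the arrows of $\M$ into $A$ form a replete reflective subcategory of $\bC/A$. A map into an object of this subcategory is a reflection exactly when $L_{A,1}$ inverts it. The subcategory contains the terminal objects, so $\M$ contains the isomorphisms.

We claim that pullback $u^\sharp\colon\bC/A\to\bC/A'$ along any $u\colon A'\to A$ preserves $\M$ and reflections. Let $(m,!)$ tabulate $p\colon A\sto1$, and let $q\to p$ be cartesian over $(u,1)$. Naturally in $y\in\bC/A'$,
\begin{align*}
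\{\text{elements of }q\text{ over }(y,!)\}
&\cong\{\text{elements of }p\text{ over }(y\then u,!)\}\\
&\cong(\bC/A)(y\then u,m)\cong(\bC/A')(y,u^\sharp m).
\end{align*}
So $(u^\sharp m,!)$ tabulates $q$, and $u^\sharp m\in\M$. Moreover, $(u^\sharp f,!)$ is the composite span $(1,u)\odot(f,!)$, so Lemma \ref{lem:L} gives $L_{A',1}u^\sharp\cong L(1,u)\odot L_{A,1}(-)$. Thus $u^\sharp$ sends maps inverted by $L_{A,1}$ to maps inverted by $L_{A',1}$. This proves the claim.

Let $\E$ consist of all arrows left orthogonal to $\M$. It contains the isomorphisms and is closed under composition. Since $\M$ is stable under pullback, orthogonality can be tested on squares whose lower side is an identity. Hence $e\colon X\to Y$ lies in $\E$ exactly when
\begin{equation}\label{eq:E}
\text{if $e=a\then n$ with $n\in\M$, then $n$ has a unique section $s$ with $e\then s=a$.}
\end{equation}
This says that the map $e\to1_Y$ in $\bC/Y$ is a reflection. By the claim, $\E$ is stable under pullback.

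Finally, given $f\colon X\to A$, take its reflection $e\colon f\to m$ in $\bC/A$, so that $f=e\then m$. We check \eqref{eq:E}. If $e=a\then n$ with $n\in\M$, then $n\then m\in\M$. So there is a unique $s\colon m\to n\then m$ in $\bC/A$ with $e\then s=a$. The endomorphism $s\then n$ of $m$ satisfies $e\then s\then n=e$, and is therefore the identity. Every section of $n$ is a map $m\to n\then m$, which gives uniqueness. Thus $e\in\E$.
\end{proof}

\begin{theorem}[{\cite[\S3.3]{HN25}}]\label{thm:main}
Conditions \textup{(i)--(v)} of the introduction are equivalent. When they hold, one can take $\bC=\D_0$ and $\M=\Fib(\D)$, with an equivalence that is the identity on $\bC$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By Proposition \ref{prop:rel} and Corollary \ref{cor:scheme}, $\Rel$ satisfies (ii). An equivalence $F\colon\D\to\Rel$ consists of equivalences of categories $F_0,F_1$ that commute with $\src$ and $\tgt$, and with $\Id$ up to horizontal isomorphism. It therefore preserves and reflects finite limits, cartesian and opcartesian cells, and tabulators. Cartesian lifts thus exist in $\D$ up to isomorphism, and hence exist by Remark \ref{rem:invariant}. Being cartesian is invariant under equivalence in $\DblCat$. So $\D$ satisfies (ii) for the class $F_0^{-1}(\M)$.

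The implications (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(v) are immediate. Under (ii) or (iii), Corollary \ref{cor:scheme} gives $\Fib(\D)=\M$, which is closed under composition. Hence (ii)$\Rightarrow$(iv) and (iii)$\Rightarrow$(v).

(v)$\Rightarrow$(i). The category $\bC=\D_0$ has pullbacks and finite products. By Proposition \ref{prop:ofs}, $\M=\Fib(\D)$ belongs to a stable orthogonal factorisation system $(\E,\M)$. By Propositions \ref{prop:twosided} and \ref{prop:rel}, both $\D$ and $\Rel$ are equipments with Beck-Chevalley pullbacks and strong tabulators whose tabulating spans are the spans in $\M$. They are equivalent by Theorem \ref{thm:unique}.
\end{proof}

\begin{remark}
The proof of (v)$\Rightarrow$(i) uses products of horizontal arrows only through Proposition \ref{prop:twosided}. An $\M$-comprehension scheme already supplies the conclusion of that proposition. So in (ii), the requirement that $\D$ be cartesian can be weakened to the existence of finite products in $\D_0$.
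\end{remark}

\section{Comparison with the literature}\label{sec:contrast}

\subsection*{The original proof}
The theorem, the plan of reducing to left-sided tabulators, and the functors $\Phi$ and $\Psi$ come from \cite{HN25}. The zigzag behind these functors goes back to Carboni and Walters \cite{CW87}; see also \cite{WW08}. The simplification lies in two places.

First, Proposition \ref{prop:twosided} replaces the duality theory of \cite[\S3.1]{HN25}. It concerns ordinary functors for one fixed pair of objects. It needs no bicategory of cells, no self-dual vertical arrows, and no transposition of cells with non-identity vertical sides.

Secondly, Theorem \ref{thm:unique} replaces the comparison with relations in \cite[\S3.3]{HN25}. Covers, final arrows, the proof that they coincide, and the appeal to a theorem on fibrewise adjunctions all disappear. The coherence of the equivalence follows from the three equations \eqref{eq:F} that define it.

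\subsection*{The route through fibrations}
Nasu \cite{Nas25} later showed that cartesian equipments satisfying the Frobenius axiom correspond to elementary existential fibrations, and related this to comprehension and factorisation systems. Lawler \cite{Law15} had studied a related correspondence. Together with the fibrational description of factorisation systems by Hughes and Jacobs \cite{HJ03}, this offers another route to the theorem. That route is more general, since it reconstructs horizontal composition without tabulators. The present proof uses the tabulators to avoid this reconstruction.

\subsection*{Other sources}
The adjunction between extensions and tabulators is due to Niefield \cite{Nie12}. That the Beck-Chevalley condition makes extension preserve composition, which is the content of Lemma \ref{lem:glue}, appears in \cite[Corollary 5.2.6]{Ale18} and is also used in \cite{Lam22,HN25}. Propositions \ref{prop:rel} and \ref{prop:ofs} are results of \cite{HN25}, reproved here directly. The passage from reflective subcategories of slices to a factorisation system is the classical one of \cite{IK86} and \cite[2.12]{CJKP97}. The method of Theorem \ref{thm:unique}, in which composites are characterised by opcartesian cells so that coherence follows from uniqueness, is that of \cite{Her00,CS10}. Representing an equipment by its tabulating spans also features in Ruit's work on $\infty$-equipments \cite{Rui24}.

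\begin{thebibliography}{CJKP97}

\bibitem[Ale18]{Ale18}
E.~Aleiferi. \emph{Cartesian double categories with an emphasis on characterizing spans}. PhD thesis, Dalhousie University, 2018. arXiv:1809.06940.

\bibitem[CJKP97]{CJKP97}
A.~Carboni, G.~Janelidze, G.~M. Kelly, and R.~Par\'e. On localization and stabilization for factorization systems. \emph{Appl. Categ. Structures}, 5(1):1--58, 1997.

\bibitem[CS10]{CS10}
G.~S.~H. Cruttwell and M.~A. Shulman. A unified framework for generalized multicategories. \emph{Theory Appl. Categ.}, 24:580--655, 2010.

\bibitem[CW87]{CW87}
A.~Carboni and R.~F.~C. Walters. Cartesian bicategories I. \emph{J. Pure Appl. Algebra}, 49:11--32, 1987.

\bibitem[GP99]{GP99}
M.~Grandis and R.~Par\'e. Limits in double categories. \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.}, 40(3):162--220, 1999.

\bibitem[Her00]{Her00}
C.~Hermida. Representable multicategories. \emph{Adv. Math.}, 151(2):164--225, 2000.

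\bibitem[HJ03]{HJ03}
J.~Hughes and B.~Jacobs. Factorization systems and fibrations: toward a fibred Birkhoff variety theorem. \emph{Electron. Notes Theor. Comput. Sci.}, 69:156--182, 2003.

\bibitem[HN25]{HN25}
K.~Hoshino and H.~Nasu. Double categories of relations relative to factorisation systems. \emph{Appl. Categ. Structures}, 33, 2025. arXiv:2310.19428.

\bibitem[IK86]{IK86}
G.~B. Im and G.~M. Kelly. On classes of morphisms closed under limits. \emph{J. Korean Math. Soc.}, 23(1):1--18, 1986.

\bibitem[Kel91]{Kel91}
G.~M. Kelly. A note on relations relative to a factorization system. In \emph{Category theory (Como, 1990)}, Lecture Notes in Math. 1488, pages 249--261. Springer, 1991.

\bibitem[Kle70]{Kle70}
A.~Klein. Relations in categories. \emph{Illinois J. Math.}, 14:536--550, 1970.

\bibitem[Lam22]{Lam22}
M.~Lambert. Double categories of relations. \emph{Theory Appl. Categ.}, 38:1249--1283, 2022.

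\bibitem[Law15]{Law15}
F.~Lawler. \emph{Fibrations of predicates and bicategories of relations}. PhD thesis, Trinity College Dublin, 2015. arXiv:1502.08017.

\bibitem[Nas25]{Nas25}
H.~Nasu. Virtual double categories of relations relative to fibrations. arXiv:2501.17869, 2025.

\bibitem[Nie12]{Nie12}
S.~Niefield. Span, cospan, and other double categories. \emph{Theory Appl. Categ.}, 26:729--742, 2012.

\bibitem[Pav95]{Pav95}
D.~Pavlovi\'c. Maps I: relative to a factorisation system. \emph{J. Pure Appl. Algebra}, 99(1):9--34, 1995.

\bibitem[Rui24]{Rui24}
J.~Ruit. Formal category theory in $\infty$-equipments II: lax functors, monoidality and fibrations. Preprint, 2024.

\bibitem[Shu08]{Shu08}
M.~Shulman. Framed bicategories and monoidal fibrations. \emph{Theory Appl. Categ.}, 20:650--738, 2008.

\bibitem[WW08]{WW08}
R.~F.~C. Walters and R.~J. Wood. Frobenius objects in cartesian bicategories. \emph{Theory Appl. Categ.}, 20:25--47, 2008.

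\end{thebibliography}
\end{document}
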